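\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\init}{in}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\spn}[1]{\langle #1 \rangle}

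\begin{document}

\begin{abstract}
  Reeves asked whether an irreducible component of a Hilbert scheme of
  projective space is determined by the Borel-fixed ideals that it
  contains.  We show that the answer is no, already for $14$ points in
  $\PP^6$.  Using all monomial ideals does not help.  For every $n \ge
  18$ and in every characteristic, we exhibit a Hilbert scheme of
  points in $\PP^n$ with $\lfloor n/3 \rfloor - 4$ components of
  different dimensions that contain exactly the same monomial ideals.
  General points of these components have the same initial ideal for
  every monomial order.  We also prove that torus orbits of bounded
  dimension do not determine components.
\end{abstract}

\title{Indistinguishable Components of Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Gr\"obner degeneration replaces a subscheme of projective space by a
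monomial one without leaving its component of the Hilbert scheme.  In
general coordinates the limit is Borel-fixed.  Every component
therefore carries a nonempty finite set of Borel-fixed ideals, and a
larger finite set of monomial ideals.  How much do these sets remember?
Reeves \cite{Reeves} asked: ``Is the subset of Borel-fixed ideals on a
component enough to determine the component?''  We show that neither
set determines the component, or even its dimension.

Let $\Hilb^d(\PP^n)$ be the Hilbert scheme of subschemes of length $d$
in projective space over an algebraically closed field $\kk$.  We prove
the following in arbitrary characteristic.

\begin{theorem}
  \label{thm:main}
  Let $n \ge 18$ and $d = \lfloor n^2/4 \rfloor + n + 3$.  There are
  $\lfloor n/3 \rfloor - 4$ irreducible components of $\Hilb^d(\PP^n)$
  such that
  \begin{enumerate}
  \item their dimensions are pairwise distinct;
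  \item they contain exactly the same monomial ideals, and hence the
    same Borel-fixed ideals; and
  \item the saturated ideals of their general points have the same
    initial ideal for every monomial order, and hence the same
    Gr\"obner fan.
  \end{enumerate}
\end{theorem}

Borel-fixed ideals underlie Hartshorne's connectedness theorem
\cite{Hartshorne} and Reeves' bound on the radius of the Hilbert scheme
\cite{Reeves}.  They do determine any component through a smooth
Borel-fixed point, such as the lexicographic component
\cite{ReevesStillman}.  Reeves' question is taken up by Lella
\cite{Lella}, who gives a criterion for Borel-fixed ideals to share a
component, and by Fl{\o}ystad--Roggero \cite{FloystadRoggero}, who
study the Borel-fixed ideals on components of arithmetically
Cohen--Macaulay curves.  Bertone--Cioffi--Roggero \cite{BCR} study a
component through the generic initial ideal of its general point;
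Theorem~\ref{thm:main} shows that these invariants can agree for all
monomial orders at once.  The closest earlier result that we know is
Jelisiejew's answer \cite{Jelisiejew} to a question about Gr\"obner
fans from \cite{AIM}.  He constructs a curve in $\Hilb^{35}(\Aff^4)$
with constant Gr\"obner fan, whose general point lies on a single
component and whose special point also lies on a second one.  That
example compares points of one component, whereas
Theorem~\ref{thm:main}(iii) compares general points of different
components.

Galois conjugate components always share their monomial ideals, so
Murphy's law \cite{Vakil} suggests counterexamples of an arithmetic
kind.  Our components have different dimensions and are not related by
any such symmetry.  For Reeves' original question, there is a small
example involving a classical component.

\begin{theorem}
  \label{thm:fourteen}
  Let $\kk$ have characteristic $0$.  The $76$-dimensional
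  Iarrobino--Emsalem component of $\Hilb^{14}(\PP^6)$ contains exactly
  the same Borel-fixed ideals as a component of dimension $84$.
\end{theorem}

Monomial ideals are the fixed points of the diagonal torus $T \subset
\PGL_{n+1}$.  A natural refinement is to record the one-dimensional
orbits as well, as in the graph of monomial ideals of
Altmann--Sturmfels \cite{AltmannSturmfels}.  No refinement by orbits of
bounded dimension suffices.

\begin{theorem}
  \label{thm:orbits}
  Fix integers $\sigma \ge 0$ and $m \ge 2$.  For every sufficiently
  large $n$, some $\Hilb^d(\PP^n)$ has $m$ irreducible components of
  pairwise distinct dimensions that contain exactly the same $T$-orbits
  of dimension at most $\sigma$.
\end{theorem}

A general point of each of our components is a local algebra with
Hilbert function $(1,n,a,1)$.  Its inverse system contains one cubic,
and the components differ in the number of variables needed to write
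this cubic.  A monomial inverse system determines a graph on $n$
vertices with at least $a$ edges.  When $a > n^2/4$, Mantel's theorem
provides a loop or a triangle in a large connected subgraph, and this
allows us to add variables to the cubic one at a time.  The other half
of the proof is to show that these strata are components for such
large values of $a$.

Section~\ref{sec:strata} defines the strata and gives a criterion for
their closures to be components.  Section~\ref{sec:graphs} finds the
monomial ideals in these closures.  Section~\ref{sec:blocks} constructs
the ideals needed to apply the criterion, and Section~\ref{sec:main}
proves the three theorems.

\subsection*{Conventions}

The field $\kk$ is algebraically closed, and components carry their
reduced structure.  We write $S = \kk[x_1, \dotsc, x_n]$ for the
coordinate ring of the chart $x_0 \ne 0$ of $\PP^n$, and $\mm$ for the
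ideal of the origin.  Angle brackets denote linear spans.  Graphs have
no multiple edges, but they may have loops, and a loop counts as one
edge.

\section{Cubics and Punctual Strata}
\label{sec:strata}

In \ref{sec:inverse} we stratify the algebras with Hilbert function
$(1,n,a,1)$ and compute the dimensions of the strata.  In
\ref{sec:criterion} we explain how a single ideal can certify that many
strata are dense in components.

\subsection{Inverse Systems}
\label{sec:inverse}

Let $D = \bigoplus_i D_i$ be the graded dual of $S$.  It is the divided
power algebra on the basis $X_1, \dotsc, X_n$ of $D_1$ dual to $x_1,
\dotsc, x_n$, and $S$ acts on it by contraction.  A linear form $\ell
\in S_1$ acts as a derivation, with $\ell \circ w^{(i)} = \ell(w)
w^{(i-1)}$ for $w \in D_1$.  For a subspace $U \subseteq D_1$, let
$D_i(U) \subseteq D_i$ be its $i$th divided power.  Macaulay duality
identifies $\mm$-primary ideals $I$ with nonzero finite-dimensional
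submodules $N = I^\perp$ of $D$; see \cite{IarrobinoKanev}.  The local
Hilbert function of $A = S/I$ is
\[
  \dim \mm^i A/\mm^{i+1} A = \dim (N \cap D_{\le i})/(N \cap D_{\le i-1}).
\]

For a cubic $F \in D_3$, set $\partial F := S_1 \circ F$.  The
\emph{\bfseries essential space} $U(F) \subseteq D_1$ is the orthogonal
complement of $\{ \ell \in S_1 \mid \ell \circ F = 0 \}$.  We have $F
\in D_3(U(F))$, and we write $\ess F := \dim U(F) = \dim \partial F$.

\begin{example}
  \label{eg:monomials}
  For distinct $i,j,k$, we have
  \[
    \partial X_i^{(3)} = \spn{X_i^{(2)}}, \quad
    \partial (X_i^{(2)} X_j) = \spn{X_i^{(2)}, X_iX_j}, \quad
    \partial (X_iX_jX_k) = \spn{X_iX_j, X_iX_k, X_jX_k}.
  \]
  In each case the essential space is spanned by the variables that
  occur.
\end{example}

Fix integers $n \ge 4$ and $n \le a < \binom{n+1}{2}$, and set
\[
  d := n + a + 2, \qquad \kappa := \binom{n+1}{2} - a.
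\]
Let $\cZ \subset \Hilb^d(\PP^n)$ be the set of subschemes supported at
one point with local Hilbert function $(1,n,a,1)$ or $(1,n,a+1)$.  We
say that these have \emph{\bfseries cubic type} and \emph{\bfseries
quadratic type}, respectively.

A \emph{\bfseries pair} $(F,M)$ consists of a nonzero $F \in D_3$ and
an $a$-dimensional subspace $M \subset D_2$ containing $\partial F$.
The subschemes of cubic type at the origin are those with inverse
system
\[
  N(F,M,q) := D_{\le 1} \oplus M \oplus \spn{F+q},
\]
where $(F,M)$ is a pair and $q \in D_2$.  The number $\ess F$ is the
rank of the map
\[
  \mm A/\mm^2 A \longrightarrow \Hom(\mm^2A/\mm^3A, \mm^3A)
\]
given by multiplication, so it is an invariant $\ess Z$ of the abstract
scheme $Z$.  The subschemes of quadratic type at the origin have
inverse system $D_{\le 1} \oplus M'$, where $M' \subseteq D_2$ has
dimension $a+1$.  For these we set $\ess Z = 0$.

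For $1 \le e \le n$, let $\cC_e$ be the closure of $\{ Z \in \cZ \mid
\ess Z = e \}$ in $\Hilb^d(\PP^n)$.  The same invariant separates the
two components of the graded Hilbert scheme with Hilbert function
$(1,n,2,1)$ in \cite[Theorem~3.5]{CEVV}.

\begin{lemma}
  \label{lem:strata}
  For $1 \le e \le n$, the following hold:
  \begin{enumerate}
  \item the set $\cC_e$ is irreducible and $\PGL_{n+1}$-stable, of
    dimension
    \[
      \delta(e) := \binom{e}{3} + (e+1)n - 1 + (a-e+1)\kappa;
    \]
  \item every $Z \in \cC_e$ lies in $\cZ$ and satisfies $\ess Z \le e$;
    and
  \item if $3 \le e < n$ and
    \begin{equation}
      \label{eq:slope}
      \tfrac{1}{6}\bigl(n^2 + ne + e^2 - 3n - 3e + 2\bigr) \le \kappa - n,
    \end{equation}
    then $\delta(n) \le \delta(e)$, and $\delta(e') < \delta(e)$ for
    all $e < e' < n$.
  \end{enumerate}
\end{lemma}

\begin{proof} $\;$
  \begin{enumerate}
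  \item A subscheme at the origin with $\ess Z = e$ is specified
    uniquely by four successive choices: an $e$-dimensional subspace $U
    \subseteq D_1$, a line $\spn{F} \subseteq D_3(U)$ with $U(F) = U$,
    an $(a-e)$-dimensional subspace $M/\partial F$ of $D_2/\partial F$,
    and a linear map $\spn{F} \to D_2/M$.  The condition $U(F) = U$ is
    open, and it holds for the sum of the divided cubes of a basis of
    $U$.  These choices form an irreducible variety of dimension
    \[
      e(n-e) + \binom{e+2}{3} - 1 + (a-e)\kappa + \kappa.
    \]
    Sweeping by $\PGL_{n+1}$ gives all $Z \in \cZ$ with $\ess Z = e$,
    and the choice of support adds $n$ to the dimension.  Now use
    $\binom{e+2}{3} - e^2 = \binom{e}{3}$.

  \item The points of $\cZ$ at the origin correspond to the
    $(a+1)$-dimensional submodules $\bar N$ of $D_{\le 3}/D_{\le 1}$
    whose projection $\pi \colon \bar N \to D_3$ has rank at most $1$.
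    The condition $\ess \le e$ says that the map $S_1 \otimes \bar N
    \to D_2$, $\ell \otimes f \mapsto \ell \circ \pi(f)$, has rank at
    most $e$.  These conditions define a closed subset of a
    Grassmannian, whose image in $\Hilb^d(\PP^n)$ is closed.  The image
    is preserved by the stabilizer of the origin, which is parabolic,
    so its $\PGL_{n+1}$-sweep is also closed.

  \item For $e' > e$ we have
    \[
      \frac{\delta(e') - \delta(e)}{e' - e} =
      \tfrac{1}{6}\bigl(e'^2 + e'e + e^2 - 3e' - 3e + 2\bigr) - (\kappa - n).
    \]
    The right side is strictly increasing in $e'$, and it is at most
    $0$ for $e' = n$. \qedhere
  \end{enumerate}
\end{proof}

\subsection{A Criterion for Components}
\label{sec:criterion}

A homogeneous $\mm$-primary ideal $I \subset S$ has \emph{\bfseries
trivial negative tangents} if $\Hom_S(I,S/I)_{<0}$ is spanned by the
partial derivatives $\partial/\partial x_1, \dotsc, \partial/\partial
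x_n$.  We use the following theorem of Jelisiejew, which holds over any
field.

\begin{theorem}[{\cite[Section~3 and Theorem~4.5]{Jelisiejew}}]
  \label{thm:TNT}
  If a homogeneous $\mm$-primary ideal $I$ has trivial negative
  tangents, then every subscheme in some open neighbourhood of $[I]$ in
  the Hilbert scheme is supported at one point and has the same local
  Hilbert function as $S/I$.
\end{theorem}

In the language of \cite{Jelisiejew}, the translation map $\Hilb^+
\times \Aff^n \to \Hilb$ is an open immersion near $([I],0)$.  The
points of the Bia{\l}ynicki-Birula scheme $\Hilb^+$ are the subschemes
supported at the origin.  Their local Hilbert function is locally
constant on $\Hilb^+$, because passing to the associated graded algebra
is a morphism from $\Hilb^+$ to the graded Hilbert scheme.

\begin{proposition}
  \label{prop:criterion}
  Let $3 \le e < n$ satisfy \eqref{eq:slope}.  If $\cC_e$ contains a
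  homogeneous ideal $I \subset S$ of cubic type with trivial negative
  tangents, then $\cC_e$ is an irreducible component of
  $\Hilb^d(\PP^n)$.
\end{proposition}

\begin{proof}
  A component containing $\cC_e$ passes through $[I]$.  By
  Theorem~\ref{thm:TNT}, a dense open subset of it lies in $\cC_1 \cup
  \dotsb \cup \cC_n$, so it equals some $\cC_{e'}$.
  Lemma~\ref{lem:strata}(ii) gives $e' \ge e$, and then
  Lemma~\ref{lem:strata}(iii) gives $\dim \cC_{e'} \le \dim \cC_e$.
  Hence $\cC_{e'} = \cC_e$.
\end{proof}

\section{Graphs and Monomial Degenerations}
\label{sec:graphs}

Every point of $\cC_e$ lies in $\cZ$.  This section shows that, for
suitable $a$ and $e$, there is no further restriction on the monomial
ideals in $\cC_e$.  All the degenerations that we need come from one
family of cubics.

We say that a pair $(F,M)$ \emph{\bfseries belongs to} $\cC_e$ if
$N(F,M,q)$ lies on $\cC_e$ for every $q \in D_2$.

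\begin{lemma}
  \label{lem:growth}
  Let $(F,M)$ be a pair.  Let $G \in D_3$, possibly zero, satisfy
  $\partial G \subseteq M$ and $U(F) \cap U(G) = 0$.  Let $w_1, \dotsc,
  w_m \in D_1$ be linearly independent modulo $U_0 := U(F) \oplus
  U(G)$, and set $U_j := U_0 \oplus \spn{w_1, \dotsc, w_j}$ and $e :=
  \dim U_m$.  Suppose that, for each $1 \le j \le m$, there is a
  nonzero $v_j \in U_{j-1}$ with $v_j w_j \in M$.
  \begin{enumerate}
  \item The pair $(F,M)$ belongs to $\cC_e$.
  \item If $M \subseteq D_2(U_m)$, then $(F,M)$ belongs to $\cC_{e'}$
    for all $e \le e' \le n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove both parts together, taking $e' = e$ in (i).  The space
  \[
    E := \partial F + \partial G + \spn{v_1w_1, \dotsc, v_mw_m} \subseteq M
  \]
  has dimension $e$, because $\partial F \subseteq D_2(U(F))$,
  $\partial G \subseteq D_2(U(G))$, and $v_jw_j$ lies in $D_2(U_j)$ but
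  not in $D_2(U_{j-1})$.  Since $e' \le n \le a$, we may choose $q_1,
  \dotsc, q_{e'-e} \in M$ independent modulo $E$, and $z_1, \dotsc,
  z_{e'-e} \in D_1$ independent modulo $U_m$.  Consider
  \[
    F_t := F + tG + \sum_{j=1}^m t^{j+1} v_j w_j^{(2)}
           + t^{m+2} \sum_{l=1}^{e'-e} z_l q_l.
  \]
  Choose a basis of $D_1$ containing bases of $U(F)$ and $U(G)$, the
  $w_j$, and the $z_l$.  For $\xi$ in the dual basis of $S_1$, we have
  \[
    \xi \circ F_t =
    \begin{cases}
      \xi \circ F + O(t) & \text{if $\xi$ is dual to a basis vector of $U(F)$},\\
      t\, \xi \circ G + O(t^2) & \text{if $\xi$ is dual to a basis vector of $U(G)$},\\
      t^{j+1} v_jw_j + O(t^{j+2}) & \text{if $\xi$ is dual to $w_j$},\\
      t^{m+2} q_l & \text{if $\xi$ is dual to $z_l$},\\
      0 & \text{otherwise}.
    \end{cases}
  \]
  Thus $\ess F_t = e'$ for general $t$, and $\partial F_t$ tends to $E'
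  := E \oplus \spn{q_1, \dotsc, q_{e'-e}}$ as $t \to 0$.  Write $M = E'
  \oplus E''$.  For general $t$, the inverse system $N(F_t, \partial
  F_t \oplus E'', q)$ lies on $\cC_{e'}$, and its limit is $N(F,M,q)$.
\end{proof}

\begin{lemma}
  \label{lem:quadratic}
  If $(F,M)$ belongs to $\cC_e$, then every point $D_{\le 1} \oplus M'$
  of quadratic type with $M \subset M'$ lies on $\cC_e$.
\end{lemma}

\begin{proof}
  Write $M' = M \oplus \spn{q}$ and take the limit of $N(F,M,t^{-1}q)$
  as $t \to 0$.
\end{proof}

We view a set of quadratic monomials in $D$ as a graph on the
variables, with an edge for $X_iX_j$ and a loop for $X_i^{(2)}$.  By
Example~\ref{eg:monomials}, every loop or triangle spans $\partial G$
for a cubic monomial $G$, and $U(G)$ is spanned by its vertices.

\begin{lemma}
  \label{lem:Mantel}
  A graph with at most $n$ vertices and more than $n^2/4$ edges has a
  connected component that has at least $\lfloor n/2 \rfloor$ vertices
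  and contains a loop or a triangle.
\end{lemma}

\begin{proof}
  Some connected component, say with $c$ vertices, has more than $cn/4$
  edges.  The inequality $c(c+1)/2 > cn/4$ gives $c \ge \lfloor n/2
  \rfloor$.  By Mantel's theorem, a graph on $c$ vertices with no loops
  or triangles has at most $c^2/4 \le cn/4$ edges.
\end{proof}

\begin{proposition}
  \label{prop:monomial}
  If $a > n^2/4$ and $6 \le e \le n/2$, then $\cC_e$ contains every
  $T$-fixed point of $\cZ$.
\end{proposition}

\begin{proof}
  After permuting the homogeneous coordinates, we may assume that the
  point is supported at the origin.  Its inverse system is spanned by
  monomials.

  We first show that every monomial pair $(F,M)$ belongs to $\cC_e$.
  Let $K$ be the connected component of the graph of $M$ given by
  Lemma~\ref{lem:Mantel}.  Since $\partial F \subseteq M$, the
  variables of $F$ lie in a single connected component.  If that
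  component is $K$, set $G = 0$.  Otherwise let $G$ be the cubic of a
  loop or triangle in $K$.  In both cases $U(F) \cap U(G) = 0$, and
  $U(F) \oplus U(G)$ is spanned by at most $6$ variables, at least one
  of which lies in $K$.  As $K$ is connected and has at least $e$
  vertices, we can add vertices of $K$ one at a time, each adjacent to
  one already chosen, until exactly $e$ variables are chosen.
  Lemma~\ref{lem:growth}(i) now applies.

  For a monomial point $D_{\le 1} \oplus M'$ of quadratic type, let $F$
  be the cubic of a loop or triangle in the graph of $M'$.  Deleting an
  edge outside $\partial F$ gives a monomial pair $(F,M)$ with $M
  \subset M'$, and Lemma~\ref{lem:quadratic} finishes the proof.
\end{proof}

An inverse system with a small torus orbit is monomial away from a few
variables, so the same argument works with slightly more edges.

\begin{proposition}
  \label{prop:orbits}
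  Let $\sigma \ge 0$ and $s = 6\sigma + 3$.  If $a > n^2/4 + sn$ and $s
  + 3 \le e \le n/2$, then $\cC_e$ contains every point of $\cZ$ whose
  $T$-orbit has dimension at most $\sigma$.
\end{proposition}

\begin{proof}
  Such a point is fixed by a subtorus $T' \subseteq T$ of codimension
  at most $\sigma$.  We may assume that its support lies in the chart
  $x_0 \ne 0$, where $T$ acts as the diagonal torus of $\GL_n$.  The
  support is fixed by $T'$, so the translation taking it to the origin
  commutes with $T'$.  We may therefore assume that the support is the
  origin.

  The characters of $T$ that are trivial on $T'$ form a lattice
  $\Lambda \subseteq \ZZ^n$ of rank at most $\sigma$.  Let $\Sigma_0$
  be the union of the supports of the vectors in $\Lambda$ with at most
  six nonzero entries.  The rational span of these vectors has a basis
  consisting of at most $\sigma$ of them, so $|\Sigma_0| \le 6\sigma$.
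  Two monomials of degree at most $3$ with the same $T'$-weight have
  the same exponents outside $\Sigma_0$.

  Let $(F,M)$ be a pair such that $\spn{F}$ and $M$ are $T'$-stable.
  Adding the variables of one monomial of $F$ to $\Sigma_0$ gives a set
  $\Sigma$ of at most $s$ variables, which contains every variable of
  $F$.  A quadratic monomial in the variables outside $\Sigma$ spans a
  whole $T'$-weight space of $D_2$.  At most $sn$ quadratic monomials
  involve a variable of $\Sigma$.  Hence $M$ contains at least $a - sn
  > n^2/4$ monomials in the variables outside $\Sigma$.  Apply
  Lemma~\ref{lem:Mantel} to their graph, and let $G$ be the cubic of a
  loop or triangle in the resulting component $K$.  Then $U(F) \cap
  U(G) = 0$ and $\dim U(F) + \dim U(G) \le s+3 \le e$.  Adding vertices
  of $K$ as before, Lemma~\ref{lem:growth}(i) shows that $(F,M)$
  belongs to $\cC_e$.  This settles the points of cubic type.

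  For a point $D_{\le 1} \oplus M'$ of quadratic type, the same count
  shows that $M'$ contains more than $n^2/4$ monomials in the variables
  outside $\Sigma_0$.  Let $F$ be the cubic of a loop or triangle among
  them.  Omitting from $M'$ the weight space of one of these monomials
  outside $\partial F$ gives a $T'$-stable pair $(F,M)$.  Now apply the
  previous paragraph and Lemma~\ref{lem:quadratic}.
\end{proof}

For Borel-fixed ideals, the standing assumption $a \ge n$ is enough.

\begin{proposition}
  \label{prop:Borel}
  If $\kk$ has characteristic $0$, then every Borel-fixed point of
  $\cZ$ lies on $\cC_e$, for all $1 \le e \le n$.
\end{proposition}

\begin{proof}
  Such a subscheme is supported at the point of $\PP^n$ fixed by the
  Borel subgroup, which we take to be the origin.  Its ideal in $S$ is
  fixed by a Borel subgroup of $\GL_n$, so it is strongly stable.  With
  a suitable numbering, the set of monomials in its inverse system is
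  then closed under replacing one occurrence of a variable by $X_1$.

  In cubic type, this forces $F = X_1^{(3)}$, and $X_1X_j \in M$ for
  every variable $X_j \ne X_1$ that occurs in $M$.  In quadratic type,
  $M'$ contains $a+1 > n$ monomials, so one of them does not involve
  $X_1$.  Deleting it gives a pair $(X_1^{(3)}, M)$ with the same
  property.  Suppose that $\rho$ variables occur in $M$.  We apply
  Lemma~\ref{lem:growth} with $G = 0$, with all $v_j = X_1$, and with
  the $w_j$ chosen among the other $\rho - 1$ variables.  Part (i)
  shows that the pair belongs to $\cC_e$ for $e \le \rho$, and part
  (ii) shows this for $e \ge \rho$.  Lemma~\ref{lem:quadratic} then
  covers quadratic type.
\end{proof}

\section{Block Ideals and Negative Tangents}
\label{sec:blocks}

To combine Propositions~\ref{prop:criterion} and \ref{prop:monomial},
we need an ideal with trivial negative tangents and $a > n^2/4$.  We
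build it from squares of linear ideals and bilinear forms.  With two
blocks of variables, ideals of this shape describe the component with
Hilbert function $(1,4,3)$ from \cite{IarrobinoEmsalem}; see
\cite{Jelisiejew}.  Here we use many small blocks.

Fix a decomposition $S_1 = V_1 \oplus \dotsb \oplus V_p$ with all $\dim
V_i \ge 2$, and grade $S$ by $\ZZ^p$, placing $V_i$ in degree
$\varepsilon_i$.  A \emph{\bfseries block ideal} $I$ is generated by
the spaces $V_i^2 = \operatorname{Sym}^2 V_i$ and by subspaces $Q_{ij}
= Q_{ji} \subset V_iV_j$, for $i \ne j$, where each $Q_{ij}$ contains
only finitely many products of two linear forms up to scaling.  In
particular, for $i \ne j$, no nonzero element of $V_j$ is annihilated
by all of $V_i$ in $A = S/I$.

We call the ordered pair $(i,j)$ \emph{\bfseries split} if $\dim V_j =
2$ and
\[
  Q_{ij} = \spn{u_1\ell_1, \dotsc, u_m\ell_m},
\]
where $u_1, \dotsc, u_m$ is a basis of $V_i$ and $\ell_1, \dotsc,
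\ell_m \in V_j$ are pairwise linearly independent.  The only products
in such a space are the multiples of the $u_s\ell_s$.  If $V_j =
\spn{x,y}$, then a general subspace of $V_iV_j$ of dimension $\dim V_i$
has this form.  Indeed, it equals $\{ ux + g(u)y \mid u \in V_i \}$ for
an endomorphism $g$ with distinct eigenvalues, and we take the $u_s$ to
be eigenvectors of $g$.

\begin{lemma}
  \label{lem:blocks}
  Let $I$ be a block ideal, and let $\varphi \in \Hom_S(I,A)$ be
  $\ZZ^p$-homogeneous of negative total degree.
  \begin{enumerate}
  \item If $\varphi(V_i^2) = 0$ for all $i$, then $\varphi = 0$.
  \item If $(i,j)$ is split and $\varphi$ has degree $-2\varepsilon_i$,
    then $\varphi = 0$.
  \item If $(i,j)$ is split and $\varphi$ has degree $\varepsilon_k -
    2\varepsilon_i$ with $k \ne i$, then $\varphi(vu_s)\ell_s = 0$ in
    $A$, for all $v \in V_i$ and all $s$.
  \item If $(i,j)$ is split and $\varphi$ has degree $-\varepsilon_i$,
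    then there are $c_1, \dotsc, c_m \in \kk$ such that
    \[
      \varphi(u_s\ell_s) = c_s\ell_s, \qquad
      \varphi(u_s^2) \in \spn{u_s}, \qquad
      \varphi(u_su_t) = c_su_t + c_tu_s \quad (s \ne t).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $q = \sum_\nu f_\nu g_\nu \in Q_{ij}$ with $f_\nu \in V_i$ and
  $g_\nu \in V_j$, and for $v \in V_i$, linearity gives
  \begin{equation}
    \label{eq:syzygy}
    v\,\varphi(q) = \sum\nolimits_\nu \varphi(vf_\nu)\, g_\nu.
  \end{equation}
  \begin{enumerate}
  \item By \eqref{eq:syzygy}, both $V_i$ and $V_j$ annihilate
    $\varphi(q)$.  This element is a scalar or lies in one block $V_k$.
    Since $k$ differs from $i$ or from $j$, it is zero.

  \item For degree reasons, $\varphi$ vanishes on all the generators
    outside $V_i^2$.  So \eqref{eq:syzygy} gives $\varphi(vu_s)\ell_s =
    0$, and the scalar $\varphi(vu_s)$ is zero.

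  \item Again $\varphi(Q_{ij}) = 0$ for degree reasons, and we apply
    \eqref{eq:syzygy}.

  \item Write $\varphi(u_s\ell_s) = w_s \in V_j$ and $\varphi(u_tu_s) =
    \sum_r \gamma^r_{ts} u_r$.  In $A_{\varepsilon_i + \varepsilon_j} =
    \bigoplus_r u_r \otimes V_j/\spn{\ell_r}$, equation
    \eqref{eq:syzygy} with $v = u_t$ and $q = u_s\ell_s$ says that
    \[
      w_s \equiv \gamma^t_{ts}\ell_s \pmod{\ell_t}, \qquad
      0 \equiv \gamma^r_{ts}\ell_s \pmod{\ell_r} \quad (r \ne t).
    \]
    Taking $t = s$ in the first congruence gives $w_s = c_s\ell_s$.
    For $t \ne s$, it then gives $\gamma^t_{ts} = c_s$, and
    $\gamma^s_{ts} = c_t$ follows by symmetry.  The second congruence
    gives $\gamma^r_{ts} = 0$ for $r \notin \{s,t\}$. \qedhere
  \end{enumerate}
\end{proof}

\begin{remark}
  \label{rmk:reduction}
  Suppose that for every $i$ some pair $(i,j)$ is split.  By parts (i)
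  and (ii), a nonzero $\ZZ^p$-homogeneous $\varphi$ of negative total
  degree has degree $\varepsilon_k - 2\varepsilon_i$ with $k \ne i$, or
  degree $-\varepsilon_i$.  In either case it is determined by its
  restriction to $V_i^2$.  In degree $-\varepsilon_i$, we may subtract
  the derivation that sends $u_s$ to $c_s$ and kills the other blocks.
  By part (iv), we may thus assume that
  \begin{equation}
    \label{eq:normal}
    \varphi(Q_{ij}) = 0, \qquad \varphi(u_s^2) = \gamma_s u_s, \qquad
    \varphi(u_su_t) = 0 \quad (s \ne t),
  \end{equation}
  for some $\gamma_s \in \kk$.  To prove that negative tangents are
  trivial, it suffices to show that $\varphi(V_i^2) = 0$ in the first
  case and that all $\gamma_s$ vanish in the second.
\end{remark}

We begin with three blocks.

\begin{proposition}
  \label{prop:small}
  Let $S = \kk[x_1,y_1,x_2,y_2,x_3,y_3]$ and $V_i = \spn{x_i,y_i}$.
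  The block ideal $I$ with
  \begin{equation}
    \label{eq:three}
    \begin{gathered}
      Q_{12} = \spn{x_1y_2,\ y_1(x_2-y_2)}, \qquad
      Q_{23} = \spn{x_2y_3,\ y_2(x_3-y_3)}, \\
      Q_{31} = \spn{x_3y_1,\ y_3(x_1-y_1)}
    \end{gathered}
  \end{equation}
  has trivial negative tangents.  Its Hilbert function is $(1,6,6,1)$,
  and its cubic is $X_1X_2X_3$.
\end{proposition}

\begin{proof}
  The ideal is invariant under cyclic permutation of the indices, and
  all pairs are split.  We have
  \begin{equation}
    \label{eq:yyy}
    y_1y_2y_3 = y_2 \cdot x_3y_1 - y_1 \cdot y_2(x_3-y_3)
              = y_3 \cdot x_1y_2 - y_2 \cdot y_3(x_1-y_1) \in I.
  \end{equation}
  Since $y_1x_3 = 0$ and $y_1x_2 = y_1y_2$ in $A$, it follows that
  $y_1V_2V_3 \subset I$.  By symmetry, $I$ contains every cubic
  monomial other than $x_1x_2x_3$.  It does not contain $x_1x_2x_3$,
  because $I \subset (x_1^2,x_2^2,x_3^2,y_1,y_2,y_3)$.  This gives the
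  Hilbert function and the cubic.

  We follow Remark~\ref{rmk:reduction}, and by symmetry we take $i =
  1$.  Let $\varphi$ have degree $\varepsilon_3 - 2\varepsilon_1$.  No
  nonzero element of $V_3$ is annihilated by $x_2 - y_2$, so
  Lemma~\ref{lem:blocks}(iii) for the pair $(1,2)$ gives
  $\varphi(y_1V_1) = 0$ and $y_2\varphi(x_1^2) = 0$.  We also have
  $y_1\varphi(x_1^2) = x_1\varphi(x_1y_1) = 0$.  The annihilators of
  $y_2$ and $y_1$ in $V_3$ are $\spn{x_3-y_3}$ and $\spn{x_3}$, so
  $\varphi(x_1^2) = 0$.

  Let $\varphi$ have degree $\varepsilon_2 - 2\varepsilon_1$.  No
  nonzero element of $V_2$ is annihilated by $x_3$, so the pair $(1,3)$
  gives $\varphi(y_1V_1) = 0$.  As before, $\varphi(x_1^2) =
  \varphi(x_1(x_1-y_1))$ is annihilated by $y_3$ and by $y_1$.  Their
  annihilators in $V_2$ are $\spn{x_2}$ and $\spn{x_2-y_2}$, so
  $\varphi(x_1^2) = 0$.

  Finally, let $\varphi$ have degree $-\varepsilon_1$, and normalize it
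  as in \eqref{eq:normal}, so that
  \[
    \varphi(Q_{12}) = 0, \qquad \varphi(x_1^2) = \alpha x_1, \qquad
    \varphi(y_1^2) = \beta y_1, \qquad \varphi(x_1y_1) = 0.
  \]
  Then $\varphi(y_1(x_1-y_1)) = -\beta y_1$, and
  Lemma~\ref{lem:blocks}(iv) for the pair $(1,3)$ gives
  $\varphi(x_3y_1) = 0$ and $\varphi(y_3(x_1-y_1)) = -\beta y_3$.
  Moreover, $\varphi(Q_{23}) = 0$ for degree reasons.  Applying
  $\varphi$ to the two expressions in \eqref{eq:yyy} yields $0 = \beta
  y_2y_3$, so $\beta = 0$.  The same part of the lemma shows that
  $\alpha x_1 = \varphi((x_1-y_1)^2)$ lies in $\spn{x_1-y_1}$, so
  $\alpha = 0$.
\end{proof}

We now attach more blocks.  If every $Q_{ij}$ has half the dimension of
$V_iV_j$, then $a$ falls slightly short of $n^2/4$.  We pass this
threshold by imposing fewer relations along the edges of a bipartite
graph.

\begin{proposition}
  \label{prop:large}
  Let $n \ge 18$, $p = \lfloor n/2 \rfloor$, and $a = \lfloor n^2/4
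  \rfloor + b$ with $b \ge 1$.  Suppose that
  \[
    b + \lceil n/2 \rceil \le r(p-1-r)
  \]
  for some integer $5 \le r \le p-4$.  There is a block ideal with
  Hilbert function $(1,n,a,1)$ and trivial negative tangents that lies
  on $\cC_e$ for all $3 \le e \le p-1$.
\end{proposition}

\begin{proof}
  Take $\dim V_i = 2$ for $i < p$, and $\dim V_p \in \{2,3\}$ according
  to the parity of $n$.  Choose a connected bipartite graph $B$ with
  parts $\{1, \dotsc, r\}$ and $\{r+1, \dotsc, p-1\}$ and with exactly
  $b + \lceil n/2 \rceil$ edges.  This is possible because that number
  lies between $p-2$ and $r(p-1-r)$.  Call a two-element subset
  $\{i,j\} \subset \{1, \dotsc, p\}$ \emph{fixed} if it lies in
  $\{1,2,3\}$, \emph{thin} if it is an edge of $B$, and \emph{free}
  otherwise.  For fixed subsets, take $Q_{ij}$ from \eqref{eq:three}.
  For thin subsets, take a general $Q_{ij}$ of dimension $1$.  For free
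  subsets, take a general $Q_{ij}$ of dimension $\frac12 \dim V_iV_j$.
  These choices range over a product of Grassmannians, so finitely many
  dense open conditions can be imposed simultaneously.  Let $I$ be the
  resulting block ideal.

  \smallskip
  \emph{The Hilbert function.}  Each thin subset contributes $3$ rather
  than $2$ to $\dim A_2$, so
  \[
    \dim A_2 = \tfrac12 \sum_{i<j} \dim V_iV_j + b + \lceil n/2 \rceil
    = \bigl( \lfloor n^2/4 \rfloor - \lceil n/2 \rceil \bigr)
      + b + \lceil n/2 \rceil = a.
  \]
  We claim that $V_iV_jV_k \subset I$ for every three-element set
  $\{i,j,k\} \ne \{1,2,3\}$.  This is an open condition, so for each
  triple it suffices to verify it for one choice of the spaces that are
  not fixed.  The triple contains at most one fixed subset and at most
  two thin ones.

  Suppose that $\{i,k\}$ and $\{j,k\}$ are thin.  Whether $\{i,j\}$ is
  fixed or free, we may take $Q_{ij} = \spn{f_if_j, g_ig_j}$ for
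  suitable bases $f_\bullet, g_\bullet$ of the blocks.  Choose $Q_{ik}
  = \spn{f_ig_k - g_if_k}$ and $Q_{jk} = \spn{f_jg_k - g_jf_k}$.  The
  quotient of $V_iV_jV_k$ by $V_jQ_{ik} + V_iQ_{jk}$ is then the space
  of binary cubics in $f$ and $g$.  The image of $V_kQ_{ij}$ is the
  cubic part of the ideal $(f^2,g^2)$, which is this whole space.

  Now suppose that at most one subset is thin.  Label the triple so
  that $\{i,j\}$ and $\{i,k\}$ are not thin, taking $i = p$ if $p$
  occurs.  Then $\dim V_j = \dim V_k = 2$.  At most one of these two
  subsets is fixed, so we may take $Q_{ij} = \spn{u_s\ell_s}_s$ and
  $Q_{ik} = \spn{u_s\ell'_s}_s$ with a common basis $(u_s)$ of $V_i$.
  The quotient of $V_iV_jV_k$ by $V_kQ_{ij} + V_jQ_{ik}$ is the direct
  sum of the lines
  \[
    u_s \otimes V_j/\spn{\ell_s} \otimes V_k/\spn{\ell'_s}.
  \]
  The space $V_iQ_{jk}$ maps onto this sum if $Q_{jk} \not\subseteq
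  \ell_sV_k + V_j\ell'_s$ for all $s$.  We arrange this by choosing
  $Q_{jk}$ general or, when $\{j,k\}$ is fixed, by choosing the
  $\ell_s$ and $\ell'_s$ general.  This proves the claim.  Together
  with Proposition~\ref{prop:small}, it shows that $A$ has Hilbert
  function $(1,n,a,1)$ and cubic $F = X_1X_2X_3$.

  \smallskip
  \emph{Negative tangents.}  For every $i$, choose two distinct indices
  $j, j' < p$ such that $\{i,j\}$ and $\{i,j'\}$ are free.  We can use
  $4,5$ when $i \le 3$, use $1,2$ when $4 \le i \le r$ or $i = p$, and
  otherwise use two other vertices in the second part of $B$.  Both
  pairs are split, say $Q_{ij} = \spn{u_s\ell_s}_s$ and $Q_{ij'} =
  \spn{u'_s\ell'_s}_s$.  We may assume the following:
  \begin{enumerate}[label=(\alph*)]
  \item for $k \notin \{i,j\}$, no $\ell_s$ annihilates a nonzero
    element of $V_k$, and likewise for $j'$ and the $\ell'_s$;
  \item all coordinates of $u'_1$ and $u'_2$ in the basis $(u_s)$ are
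    nonzero.
  \end{enumerate}
  Indeed, each $Q_{jk}$ contains finitely many products up to scaling,
  and a free space $Q_{ij}$ can be moved by $\GL(V_i) \times \GL(V_j)$
  independently of all the other spaces.  So both conditions hold for a
  general choice.

  We follow Remark~\ref{rmk:reduction}.  Let $\varphi$ have degree
  $\varepsilon_k - 2\varepsilon_i$ with $k \ne i$.  One of $j,j'$
  differs from $k$, so Lemma~\ref{lem:blocks}(iii) and (a) give
  $\varphi(V_i^2) = 0$.  Next let $\varphi$ have degree
  $-\varepsilon_i$ and satisfy \eqref{eq:normal}.  Let $u' = \sum_s
  \beta_su_s$ be $u'_1$ or $u'_2$.  Lemma~\ref{lem:blocks}(iv) for the
  pair $(i,j')$ gives
  \[
    \sum\nolimits_s \beta_s^2\gamma_su_s = \varphi(u'^2) = \lambda u'
  \]
  for some $\lambda \in \kk$.  By (b), we have $\beta_s\gamma_s =
  \lambda$ for all $s$.  If one $\gamma_s$ is nonzero, then all are,
  and $u'$ is proportional to $\sum_s \gamma_s^{-1}u_s$.  This cannot
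  hold for both $u'_1$ and $u'_2$.  Hence all $\gamma_s$ vanish, and
  $I$ has trivial negative tangents.

  \smallskip
  \emph{The strata through $I$.}  The inverse system of $I$ is
  $N(F,M,0)$, where $M = \bigoplus_{i<j} M_{ij}$ and $M_{ij} \subset
  V_i^*V_j^*$ is the orthogonal complement of $Q_{ij}$.  If $\{i,j\}$
  is thin, then $M_{ij}$ is a hyperplane.  For every nonzero $v \in
  V_i^*$, it meets the plane $vV_j^*$, so there is a nonzero $w \in
  V_j^*$ with $vw \in M$.  Start with $X_i \in V_i^*$ for $i = 1,2,3$.
  Since $B$ is connected, we can successively choose one such form $w$
  in each of the remaining blocks of $B$.  Stopping when $e$ blocks
  have been used, Lemma~\ref{lem:growth}(i) with $G = 0$ shows that $I$
  lies on $\cC_e$.
\end{proof}

\section{Indistinguishable Components of Hilbert Schemes}
\label{sec:main}

It remains to choose $a$ and $e$ so that the results of
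Sections~\ref{sec:strata}--\ref{sec:blocks} apply together.  We start
with the smallest $a$ allowed by Proposition~\ref{prop:monomial}.

\begin{theorem}
  \label{thm:components}
  Let $n \ge 18$ and $a = \lfloor n^2/4 \rfloor + 1$.  The sets $\cC_e$
  with $6 \le e \le \lfloor n/3 \rfloor + 1$ are irreducible components
  of $\Hilb^{n+a+2}(\PP^n)$, of strictly decreasing dimensions.  The
  monomial ideals on each of them are exactly those defining a
  subscheme supported at one point with local Hilbert function
  $(1,n,a,1)$ or $(1,n,a+1)$.
\end{theorem}

\begin{proof}
  The left side of \eqref{eq:slope} increases with $e$, and it equals
  $13n^2/54 - 7n/18$ at $e = n/3+1$.  We have $\kappa - n \ge n^2/4 -
  n/2 - 1$ and
  \[
    \Bigl( \frac{n^2}{4} - \frac{n}{2} - 1 \Bigr) -
    \Bigl( \frac{13n^2}{54} - \frac{7n}{18} \Bigr)
    = \frac{(n-18)(n+6)}{108} \ge 0.
  \]
  Thus \eqref{eq:slope} holds throughout the given range, and
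  Lemma~\ref{lem:strata}(iii) shows that the dimensions strictly
  decrease.

  Since $p = \lfloor n/2 \rfloor \ge 9$, we have $1 + \lceil n/2 \rceil
  \le p + 2 \le 5(p-6)$.  So Proposition~\ref{prop:large} applies with
  $b = 1$ and $r = 5$.  As $\lfloor n/3 \rfloor + 1 \le p - 1$, the
  resulting ideal lies on each of our sets $\cC_e$.  They are therefore
  components, by Proposition~\ref{prop:criterion}.  The last assertion
  combines Lemma~\ref{lem:strata}(ii) with
  Proposition~\ref{prop:monomial}.
\end{proof}

\begin{example}
  For $n = 18$, we have $a = 82$ and $\kappa = 89$.  The components
  $\cC_6$ and $\cC_7$ of $\Hilb^{102}(\PP^{18})$ have dimensions $6998$
  and $6942$, and they contain the same monomial ideals.
\end{example}

For $Z \subset \PP^n$, let $J_Z \subset R = \kk[x_0, \dotsc, x_n]$
denote its saturated ideal.  Initial ideals need not be saturated, so
the next statement requires a separate argument in low degrees.

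\begin{corollary}
  \label{cor:fan}
  In Theorem~\ref{thm:components}, there are dense open subsets
  $\Omega_e \subset \cC_e$ such that, for every monomial order $\prec$
  on $R$, the ideal $\init_\prec J_Z$ is the same for all $e$ and all
  $Z \in \Omega_e$.
\end{corollary}

\begin{proof}
  Let $h_Z$ be the Hilbert function of $R/J_Z$.  If $Z$ is supported at
  the origin with inverse system $N$, then $h_Z(m)$ is the dimension of
  the projection of $N$ to $D_{\le m}$.  For all $Z \in \cZ$, we
  therefore have $(J_Z)_m = 0$ for $m \le 1$ and $h_Z(m) = d$ for $m
  \ge 3$.  We also have $h_Z(2) = d$ in quadratic type, and for
  $N(F,M,q)$ with $q \notin M$.

  Fix $m \ge 2$.  On the dense open subset of $\cC_e$ where $h_Z(m) =
  d$, the assignment $Z \mapsto (J_Z)_m$ is a morphism to the
  Grassmannian of subspaces of codimension $d$ in $R_m$.  Its Pl\"ucker
  coordinates are indexed by the monomial subspaces of codimension $d$.
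  Order these subspaces by comparing their $\prec$-decreasing lists of
  monomials lexicographically.  The largest one with a nonzero
  coordinate at $Z$ is $(\init_\prec J_Z)_m$.

  Let $\Omega_e \subset \cC_e$ be the open set where $h_Z(2) = d$ and,
  for $2 \le m \le d$, every Pl\"ucker coordinate that is not
  identically zero is nonzero.  Let $\mathcal{P}_m$ be the set of
  spaces $(J_Y)_m$, where $Y \in \cZ$ is $T$-fixed and $h_Y(m) = d$.
  Every such $Y$ lies on $\cC_e$, so the coordinates indexed by
  $\mathcal{P}_m$ are not identically zero.  Thus, for $Z \in \Omega_e$
  and $2 \le m \le d$, the space $W = (\init_\prec J_Z)_m$ is at least
  as large in our order as every member of $\mathcal{P}_m$.

  We claim that $W \in \mathcal{P}_m$.  The ideal $\init_\prec J_Z$
  defines a $T$-fixed point $Y \in \cC_e$, and $W \subseteq (J_Y)_m$.
  If $m \ge 3$, then equality holds because both spaces have
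  codimension $d$.  If $m = 2$, we may permute coordinates so that $Y$
  is supported at the origin.  Then $W$ is a monomial subspace of $S_2$
  of codimension $a+1$.  It equals $(J_{Y'})_2$ for the $T$-fixed point
  $Y'$ of quadratic type with inverse system $D_{\le 1} \oplus
  W^\perp$.  This proves the claim.

  Hence $W$ is the largest member of $\mathcal{P}_m$, which does not
  depend on $e$ or $Z$.  By Macaulay's bound, a standard graded algebra
  whose Hilbert function is at most $d$ in degree $d$ has Hilbert
  function at most $d$ in all higher degrees.  So $\init_\prec J_Z$ is
  generated in degrees at most $d$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  There are $\lfloor n/3 \rfloor - 4$ values of $e$ in
  Theorem~\ref{thm:components}, and that theorem gives (i) and (ii).
  Corollary~\ref{cor:fan} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourteen}]
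  Take $n = a = 6$, so that $d = 14$ and $\kappa = 15$.
  Lemma~\ref{lem:strata} gives $\dim \cC_3 = 84$ and $\dim \cC_6 = 76$.
  An inverse system $N(F,M,q)$ is cyclic exactly when $M = \partial F$,
  that is, when $\ess F = 6$.  Thus $\cC_6$ is the closure of the locus
  of local Gorenstein subschemes with Hilbert function $(1,6,6,1)$.  In
  characteristic $0$, this closure is the irreducible component found
  by Iarrobino--Emsalem \cite{IarrobinoEmsalem}; see also \cite{CJN}.
  For $e = 3$, inequality \eqref{eq:slope} reads $38/6 \le 9$, so
  $\cC_3$ is a component by Propositions~\ref{prop:criterion} and
  \ref{prop:small}.  By Lemma~\ref{lem:strata}(ii) and
  Proposition~\ref{prop:Borel}, the Borel-fixed points on either
  component are exactly the Borel-fixed points of $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
  Set $s = 6\sigma + 3$, $b = sn + 1$, and $a = \lfloor n^2/4 \rfloor +
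  b$, and let $s + 3 \le e \le s + m + 2$.  As $n$ grows, the two sides
  of \eqref{eq:slope} are $n^2/6 + O(n)$ and $n^2/4 + O(n)$.  With $p =
  \lfloor n/2 \rfloor$ and $r = \lfloor p/2 \rfloor$, we also have
  $r(p-1-r) = n^2/16 + O(n)$, whereas $b + \lceil n/2 \rceil = O(n)$.
  So for large $n$, Propositions~\ref{prop:criterion} and
  \ref{prop:large} show that these $m$ sets $\cC_e$ are components.
  Their dimensions are distinct by Lemma~\ref{lem:strata}(iii).  By
  Lemma~\ref{lem:strata}(ii) and Proposition~\ref{prop:orbits}, the
  $T$-orbits of dimension at most $\sigma$ in each of them are exactly
  those in $\cZ$.
\end{proof}

\begin{remark}
  We do not claim that the ambient dimensions in
  Theorems~\ref{thm:main} and \ref{thm:fourteen} are minimal.  In
  particular, our examples do not decide Reeves' question for Hilbert
  schemes of $\PP^3$, $\PP^4$, or $\PP^5$.
\end{remark}

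\end{document}
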